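\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\calL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{$k$-arc-strong augmentations of digraphs\\ without parallel arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Frank, a smallest family of new arcs that makes a digraph $k$-arc-strong can be found in polynomial time. These arcs may have to be parallel to each other or to old arcs. We determine the complexity of the problem when parallel arcs are forbidden: it is polynomial for every fixed $k$, and NP-hard when $k$ is part of the input. We also prove that forbidding parallel arcs increases the optimum by at most $4k^2$. This bound is best possible up to a constant factor. The proof combines Frank's augmentation theorem with a count of vertex pairs, which turns obstructions on cuts into obstructions at single vertices.
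\end{abstract}

\section{Introduction}

A {\bf digraph} has no loops and no parallel arcs, although it may have directed $2$-cycles. When loops and parallel arcs are allowed we speak of a {\bf directed multigraph}. Either is {\bf $k$-arc-strong} if at least $k$ arcs enter every nonempty proper subset of its vertices.

Let $D=(V,A)$ be a digraph on at least $k+1$ vertices. An {\bf augmentation} of $D$ is a multiset $F$ of new arcs on $V$ such that $D+F$ is $k$-arc-strong. It is {\bf simple} if $D+F$ is a digraph. We write $\gamma_k(D)$ for the minimum size of an augmentation and $\sigma_k(D)$ for the minimum size of a simple one. Both numbers exist, because the complete digraph on $V$ is $k$-arc-strong. For $k=1$ they coincide and were determined by Eswaran and Tarjan \cite{ET}. Frank determined $\gamma_k(D)$ for all $k$.

\begin{theorem}\cite{Frank}\label{thm:frank}
A digraph $D$ has an augmentation with at most $\gamma$ arcs if and only if
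\[
\sum_{i}\bigl(k-d^-_D(X_i)\bigr)\le\gamma
\quad\text{and}\quad
\sum_{i}\bigl(k-d^+_D(X_i)\bigr)\le\gamma
\]
for every family of pairwise disjoint nonempty proper subsets $X_i$ of $V$. A minimum augmentation can be found in polynomial time.
\end{theorem}

Theorem~\ref{thm:frank} gives no control over parallel arcs. For undirected graphs the effect of forbidding parallel edges has been understood since the 1990s. Jord\'an \cite{Jordan} showed that the resulting problem is NP-hard when $k$ is part of the input, and Bang-Jensen and Jord\'an solved it for fixed $k$.

\begin{theorem}\cite{BJJ}\label{thm:undirected}
For every fixed $k$, a smallest set of new edges that makes a simple graph $k$-edge-connected and keeps it simple can be found in polynomial time.
\end{theorem}

The directed version is recorded as an open problem in the monograph of Bang-Jensen and Gutin.

\begin{problem}\cite{BJG}\label{prob}
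What is the complexity of finding a minimum simple augmentation of a digraph?
\end{problem}

The closest directed results we know are due to B\'erczi and Frank \cite{BF}. They solved degree-specified simple augmentation for vertex-connectivity. For arc-connectivity they treated the case where the connectivity is raised by one and the new arcs must not be parallel to each other. To our knowledge, neither a hardness result nor a polynomial algorithm for all fixed $k$ was known for Problem~\ref{prob}. We give both, starting with the algorithm.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $D$ be a digraph on $n\ge k+1$ vertices. Then
\[
\sigma_k(D)\le\gamma_k(D)+4k^2,
\]
and a minimum simple augmentation of $D$ can be found in time $n^{O(k^4)}$.
\end{theorem}

\begin{remark}\label{rem:gap}
The term $4k^2$ has the right order. Let $k\ge2$ and $s=\lfloor k/2\rfloor$. Take a complete digraph $C$ on $k+1$ vertices and two further sets $U,W$ of $s$ vertices each. Add all arcs from $C$ to $U$, from $U$ to $W$, and from $W$ to $C$. Then $k-s$ copies of a perfect matching from $U$ to $W$ form an augmentation of size $s(k-s)$. Every augmentation has at least $s(k-s)$ arcs with tail in $U$, and at least as many with head in $W$. In a simple augmentation no arc is of both kinds. Hence $\sigma_k-\gamma_k\ge\lfloor k^2/4\rfloor$.
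\end{remark}

\begin{remark}\label{rem:large}
The proof of Theorem~\ref{thm:undirected} rests on the fact that the two undirected optima are equal once they are large in terms of $k$. This is false for digraphs. Let $k\ge2$ and $m\ge1$. Take complete digraphs $C_1,C_2$ on $k+1$ vertices each, two vertices $u,v$, and two sets $S,T$ of $m$ vertices each. Add the arc $uv$ and all arcs from $C_2$ to $u$, from $v$ to $C_1$, from $C_1$ to $S$, and from $T$ to $C_2$.

Adding $k-1$ copies of $uv$ and $k$ copies of a perfect matching from $S$ to $T$ gives an augmentation. The vertex degrees show that it is minimum, and that every minimum augmentation has all its tails in $S\cup\{u\}$ and all its heads in $T\cup\{v\}$. The set $C_1\cup S\cup\{v\}$ needs a new entering arc, which can then only be a copy of $uv$. Thus $\sigma_k>\gamma_k=km+k-1$ for every $m$.
\end{remark}

Our second result shows that Theorem~\ref{thm:main} cannot be extended to unbounded $k$ with a polynomial running time, unless $\mathrm P=\mathrm{NP}$.

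\begin{theorem}\label{thm:hard}
Given $k$ and a digraph $D$ on at least $k+1$ vertices, it is NP-complete to decide whether $\sigma_k(D)=\gamma_k(D)$.
\end{theorem}

The starting point for Theorem~\ref{thm:main} is the method by which Zhou, Bang-Jensen, Zhou and Yan \cite{ZBZY} found $k$-arc-strong orientations of semicomplete digraphs. They take the obstructions given by a general theorem of Frank and count the vertex pairs between their parts. Every pair contributes, so a product of set sizes is compared with a linear demand, and only extreme configurations survive. We apply this count to augmentations, with Theorem~\ref{thm:frank} in place of Frank's orientation theorem. Here every ordered pair is either an arc already or available as a new arc, and the count shows that a parallel arc can be forced only between two vertices with few neighbours. Exchanges of at most four arcs then show that, for large $\gamma_k(D)$, the only obstacle is a cut like the one in Remark~\ref{rem:large}. Finally, $O(k^4)$ well-chosen arcs remove all such obstacles.

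\section{Terminology and preliminaries}

For undefined notation see \cite{BJG}. Let $H$ be a directed multigraph on $V$. The tail and head of an arc $g$ are denoted by $u_g$ and $v_g$. For $X\subseteq V$ we put $\ov X=V\setminus X$, and $d^-_H(X)$ and $d^+_H(X)$ are the numbers of arcs entering and leaving $X$. An arc {\bf crosses} $X$ if it enters or leaves $X$. Neighbours are always counted without multiplicity. An ordered pair of distinct vertices is {\bf missing} if it is not an arc.

In the rest of this section $H$ is $k$-arc-strong. A set $X$ is {\bf in-tight} if $d^-_H(X)=k$, {\bf out-tight} if $d^+_H(X)=k$, and {\bf tight} if it is in-tight or out-tight. Complementation interchanges in-tight and out-tight sets. The first lemma is standard uncrossing.

\begin{lemma}\label{lem:uncross}
\begin{enumerate}
\item[(a)] Let $X,Y$ be in-tight, with $X\cap Y\ne\varnothing$ and $X\cup Y\ne V$. Then $X\cap Y$ and $X\cup Y$ are in-tight, and no arc joins $X\setminus Y$ and $Y\setminus X$. The same holds for out-tight sets.
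\item[(b)] If an arc enters both an in-tight set $X$ and an out-tight set $Y$, then $X\subseteq Y$ or $Y\subseteq X$.
\item[(c)] The tight sets entered by a given arc are closed under union and intersection. So are the tight sets left by a given arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the identity
\begin{equation}\label{eq:submod}
d^-_H(X)+d^-_H(Y)=d^-_H(X\cap Y)+d^-_H(X\cup Y)+d_H(X,Y),
\end{equation}
where $d_H(X,Y)$ counts the arcs between $X\setminus Y$ and $Y\setminus X$ in either direction. In (b), the arc joins $\ov Y\setminus X$ and $X\setminus\ov Y$. So (a) gives $X\cap\ov Y=\varnothing$ or $X\cup\ov Y=V$, as required. The first half of (c) follows from (a) and (b), and the second half follows by taking complements.
\end{proof}

The next lemma is the count of vertex pairs described in the introduction.

\begin{lemma}\label{lem:count}
Let $f=uv$ be an arc of $H$ that is parallel to another arc. Suppose that $H-f$ is not $k$-arc-strong and cannot be made so by adding one missing pair. Then $f$ enters an in-tight set $I$ and leaves an out-tight set $J$ with $|I||J|\le k-1$. Moreover, $u$ has at most $k-1$ out-neighbours and $v$ has at most $k-1$ in-neighbours.
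\end{lemma}

\begin{proof}
The nonempty proper sets of in-degree less than $k$ in $H-f$ are exactly the in-tight sets of $H$ entered by $f$. By Lemma~\ref{lem:uncross}(a) there is a smallest such set $I$ and a largest such set $\ov J$. A pair $xy$ with $x\in J$ and $y\in I$ enters all of them, so it is not missing. Since $f$ has a parallel copy, all these $|I||J|$ pairs are arcs of $H-f$. As $d^+_{H-f}(J)=k-1$, we get $|I||J|\le k-1$.

At least $(|J|-1)|I|$ of the $k-1$ arcs leaving $J$ in $H-f$ have a tail other than $u$. Hence the number of out-neighbours of $u$ is at most
\[
(|J|-1)+(k-1)-(|J|-1)|I|\le k-1.
\]
The bound for $v$ is symmetric.
\end{proof}

Two arcs are {\bf aligned} if both enter some tight set, or equivalently if both leave some tight set. They are {\bf opposed} if some tight set is entered by one and left by the other. For distinct arcs $g_i=u_iv_i$, $1\le i\le r$, the {\bf exchange} $(g_1,\ldots,g_r)$ replaces these arcs by $u_1v_2,u_2v_3,\ldots,u_rv_1$. It is {\bf feasible} if the result is $k$-arc-strong. The following lemma is a relative of Mader's directed splitting-off theorem \cite{Mader}. We prove it directly.

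\begin{lemma}\label{lem:exchange}
\begin{enumerate}
\item[(a)] Aligned arcs are not opposed.
\item[(b)] If $g_1,g_2$ are not opposed, then $(g_1,g_2)$ is feasible.
\item[(c)] If $g_1$ is opposed to both $g_2$ and $g_3$, and no tight set is crossed by all three arcs, then $(g_1,g_2,g_3)$ or $(g_1,g_3,g_2)$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $g$ and $h$ enter a tight set $X$, while $g$ enters a tight set $Y$ and $h$ enters $\ov Y$. After possibly interchanging $(g,Y)$ with $(h,\ov Y)$, one of $X,Y$ is in-tight and the other is out-tight. By Lemma~\ref{lem:uncross}(b) they are nested. This is impossible, since $u_h\in Y\setminus X$ and $v_h\in X\setminus Y$.

(b) An exchange preserves all vertex degrees, and hence it preserves $d^-(X)-d^+(X)$ for every $X$. If $a$ of the exchanged arcs enter $X$ and $b$ leave $X$, then $d^-(X)$ therefore drops by at most $\min\{a,b\}$. So an infeasible exchange of at most three arcs lowers the in-degree of an in-tight set that is entered by one of the arcs and left by another. This proves (b).

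(c) For $i\ne j$, call the index pair $(i,j)$ {\bf isolated} if some tight set is left by $g_i$, is entered by $g_j$, and contains neither end of the third arc. Suppose that an exchange of the three arcs is infeasible, and take a set as in the proof of (b). The third arc does not cross it, so this set or its complement shows that some $(i,j)$ is isolated. Its in-degree and out-degree drop, so the exchange joins the tail of $g_i$ to the head of $g_j$. It therefore suffices to find an exchange that uses no isolated pair.

Two different isolated pairs cannot agree in their first index or in their second index. Otherwise the union of the two sets would be tight by Lemma~\ref{lem:uncross}(c), and all three arcs would cross it. By hypothesis, one of $(1,2),(2,1)$ is isolated, and so is one of $(1,3),(3,1)$. After possibly interchanging $g_2$ and $g_3$, the pairs $(1,2)$ and $(3,1)$ are isolated. Then none of $(1,3),(3,2),(2,1)$ is isolated, and $(g_1,g_3,g_2)$ is feasible.
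\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $\gamma=\gamma_k(D)$ and $\sigma=\sigma_k(D)$. If $k=1$, then every minimum augmentation is simple. If $n\le2k-2$, then there are fewer than $4k^2$ missing pairs, so $\sigma<4k^2$ and we can try all sets of them. We may therefore assume that $k\ge2$ and $n\ge2k-1$.

Let $F$ be a minimum augmentation; it has no loops. An arc of $F$ is {\bf bad} if it is parallel to another arc of $D+F$. The {\bf surplus} of a loopless directed multigraph is the least number of arcs whose deletion leaves a digraph. We call $F$ {\bf stable} if the surplus of $D+F$ cannot be lowered by replacing at most four arcs of $F$ with equally many arcs, while keeping the multigraph $k$-arc-strong.

A stable augmentation can be found in polynomial time. Start with a minimum augmentation from Theorem~\ref{thm:frank}, and make such replacements as long as possible. There are at most $\gamma$ of them, and $\gamma\le kn$ because $k$ copies of a spanning cycle form an augmentation.

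Fix a stable augmentation $F$ and let $H=D+F$. Tightness refers to $H$ unless we say otherwise. As $F$ is minimum and stable, Lemma~\ref{lem:count} applies to every bad arc.

The proof proceeds as follows. Claims~\ref{clm:clean} and~\ref{clm:degree} show that stability rules out almost all exchanges involving a bad arc. Claim~\ref{clm:gap} deduces the bound on $\sigma$. Claims~\ref{clm:cut} and~\ref{clm:narrow} show that a bad arc yields a set of in-degree less than $k$ in $D$ that is left by almost all arcs of an optimal solution. The algorithm comes from applying this repeatedly.

A pair $xy$ is {\bf blocked} if it is an arc of $H$, the vertex $x$ has at most $k+3$ out-neighbours in $H$, and $y$ has at most $k+3$ in-neighbours in $H$. Arcs $g,h\in F$ are {\bf compatible} if neither $u_gv_h$ nor $u_hv_g$ is blocked. A bad arc is blocked, so it is not compatible with itself.

\begin{claim}\label{clm:clean}
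\begin{enumerate}
\item[(a)] Let $F'\subseteq F$ contain a bad arc, and let $F''$ be a multiset of pairs with $|F''|=|F'|\le4$. Suppose that no member of $F''$ is blocked, and that every pair occurring more than once in $F''$ is an arc of $H$. Then $H-F'+F''$ is not $k$-arc-strong.
\item[(b)] Let $g_1,\ldots,g_r$ be distinct arcs of $F$, where $2\le r\le4$. Suppose that $g_1$ is bad and compatible with all the others, and that consecutive arcs are compatible. Then $(g_1,\ldots,g_r)$ is not feasible.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Otherwise $F-F'+F''$ is a minimum augmentation, so it has no loop and none of its arcs can be deleted. As long as some member of $F''$ is parallel to another arc and can be replaced by a currently missing pair without destroying $k$-arc-strong connectivity, make this replacement. An arc introduced in this way never becomes parallel to another arc, so the process stops.

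Suppose that an original member $xy$ of $F''$ is still parallel to another arc. That arc lies in $H-F'$ or is another original member of $F''$. In both cases $xy$ is an arc of $H$. By Lemma~\ref{lem:count}, in the final multigraph $x$ has at most $k-1$ out-neighbours and $y$ has at most $k-1$ in-neighbours. This multigraph contains $H-F'$, so the corresponding numbers in $H$ are at most $k+3$. Thus $xy$ is blocked, a contradiction.

Hence the final multigraph has the same surplus as $H-F'$. This is less than the surplus of $H$, contrary to stability.

(b) Write $g_i=u_iv_i$, with indices modulo $r$. None of the new pairs $u_iv_{i+1}$ is blocked. If two consecutive new pairs $u_{i-1}v_i$ and $u_iv_{i+1}$ are equal, then both equal the arc $u_iv_i$ of $H$. If two nonconsecutive new pairs are equal, then $r=4$, and $u_3=u_1$ or $v_3=v_1$. This cannot happen, since $u_1v_1$ is blocked and $g_3$ is compatible with $g_1$. So (a) applies.
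\end{proof}

By Claim~\ref{clm:clean}(b) and Lemma~\ref{lem:exchange}(b),
\begin{equation}\label{eq:opposed}
\text{a bad arc is opposed to every arc of $F$ compatible with it.}
\end{equation}

\begin{claim}\label{clm:degree}
Every vertex is the head of at most $k$ bad arcs and the tail of at most $k$ bad arcs. Every arc of $F$ is incompatible with at most $18k^2$ arcs of $F$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:count}, each bad arc with head $y$ enters an in-tight set of at most $k-1$ vertices. All these sets contain $y$, and no two of them cover $V$, since $n\ge2k-1$. Repeated use of Lemma~\ref{lem:uncross}(a) shows that their intersection is in-tight. Every bad arc with head $y$ enters this intersection, so there are at most $k$ such arcs. The statement on tails is symmetric.

Now fix $g\in F$. There are at most $k+3$ vertices $y$ such that $u_gy$ is blocked. Each of them is the head of at most $k$ bad arcs and of at most $k+3$ other arcs of $F$. The same count applies to the blocked pairs $xv_g$. So $g$ is incompatible with at most $2(k+3)(2k+3)\le18k^2$ arcs.
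\end{proof}

\begin{claim}\label{clm:gap}
We have $\sigma\le\gamma+4k^2$.
\end{claim}

\begin{proof}
Suppose that three bad arcs are pairwise compatible. By \eqref{eq:opposed} they are pairwise opposed, so by Lemma~\ref{lem:exchange}(a) no two of them are aligned. Hence no tight set is crossed by all three. Now Lemma~\ref{lem:exchange}(c) contradicts Claim~\ref{clm:clean}(b).

By Lemma~\ref{lem:count} and Claim~\ref{clm:degree}, a bad arc is incompatible with at most $2k(k-1)$ bad arcs, itself included. It follows that there are at most $4k(k-1)$ bad arcs. So the surplus of $H$ is at most $4k^2$.

It remains to show that, for any loopless augmentation, a positive surplus can be lowered at the cost of at most one more arc. Take an added arc $uv$ that is parallel to another arc. If it can be deleted or replaced by a missing pair, we are done. Otherwise, by Lemma~\ref{lem:count}, $u$ has at most $k-2$ out-neighbours other than $v$, and $v$ has at most $k-2$ in-neighbours other than $u$. Since $n\ge2k-1$, there is a vertex $w$ such that $uw$ and $wv$ are both missing. Replacing $uv$ by these two arcs lowers the surplus and does not lower the in-degree of any set.
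\end{proof}

\begin{claim}\label{clm:cut}
Suppose that $\gamma>56k^2$ and that $f=uv$ is bad. Let $G$ consist of the arcs of $F$ compatible with $f$. Then some in-tight set $X$ is entered by $f$ and left by every arc of $G$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:degree}, $|G|\ge\gamma-18k^2>38k^2$. Let $\calL$ be the family of tight sets entered by $f$. It is closed under union and intersection. By \eqref{eq:opposed} and Lemma~\ref{lem:exchange}(a), every $g\in G$ leaves some member of $\calL$ and enters none. Let $W_g$ be the smallest member of $\calL$ containing $u_g$. Then $v_g\notin W_g$. We prove that
\begin{equation}\label{eq:outside}
v_h\notin W_g\qquad\text{for all distinct }g,h\in G.
\end{equation}

\medskip
\noindent\textbf{Case 1: $g$ and $h$ are compatible.}

By Claim~\ref{clm:clean}(b), neither $(f,g,h)$ nor $(f,h,g)$ is feasible. By Lemma~\ref{lem:exchange}(c), some tight set is crossed by $f$, $g$ and $h$. Passing to its complement if necessary, we may assume that it lies in $\calL$. Then both $g$ and $h$ leave it. So it contains $W_g$ but not $v_h$.

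\medskip
\noindent\textbf{Case 2: $g$ and $h$ are not compatible.}

Suppose that $v_h\in W_g$. Then no member of $\calL$ is left by both $g$ and $h$, so no tight set is crossed by $f$, $g$ and $h$. Thus $(f,g,h)$ or $(f,h,g)$ is feasible.

Since $v_h\in W_g\setminus W_h$, we have $u_g\notin W_h$. As $g$ does not enter $W_h$, also $v_g\notin W_h$. Hence none of the pairs $uv_g$, $u_gv_h$, $u_hv$ crosses $W_h$. The exchange $(f,g,h)$ therefore lowers both the in-degree and the out-degree of the tight set $W_h$, and it is not feasible. Consequently
\[
H_1=H-\{f,g,h\}+\{uv_h,\ u_hv_g,\ u_gv\}
\]
is $k$-arc-strong.

As $|G|>36k^2+2$, there is an arc $e\in G\setminus\{g,h\}$ compatible with both $g$ and $h$. Put $W=W_g\cup W_h\cup W_e\in\calL$. This set contains $v,u_g,u_h,u_e$ and $v_h$. It contains none of $u,v_g,v_e$, by Case~1 and because $v_g\notin W_h$. In each of the triples $\{f,g,h\}$ and $\{uv_h,u_hv_g,u_gv\}$, exactly one arc enters $W$ and exactly one leaves it. So $W$ is tight in $H_1$ as well.

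The arcs $u_hv_g$ and $e$ both leave $W$, so they are aligned in $H_1$. By Lemma~\ref{lem:exchange}(a) and (b), exchanging them in $H_1$ is feasible. The net effect is to replace the arcs $f,h,e,g$ of $H$ by
\[
uv_h,\quad u_hv_e,\quad u_ev_g,\quad u_gv.
\]
Thus $(f,h,e,g)$ is feasible in $H$, contrary to Claim~\ref{clm:clean}(b). This proves \eqref{eq:outside}.

\medskip
By \eqref{eq:outside}, every arc of $G$ leaves $X=\bigcup_{g\in G}W_g\in\calL$. Since $|G|>k$, the set $X$ is not out-tight. Hence it is in-tight.
\end{proof}

The next claim transfers this information from $F$ to simple augmentations. Put $K=60k^2$.

\begin{claim}\label{clm:narrow}
If $F$ is not simple, then there is a nonempty set $X\subsetneq V$ with $d^-_D(X)<k$ such that every minimum simple augmentation of $D$ has at most $K$ arcs that do not leave $X$.
\end{claim}

\begin{proof}
If $\gamma\le56k^2$, then $\sigma\le K$ by Claim~\ref{clm:gap}. Any nonempty proper set of in-degree less than $k$ will do, and one exists since $F\ne\varnothing$. So assume that $\gamma>56k^2$, and take $f=uv$, $G$ and $X$ as in Claim~\ref{clm:cut}. As $f$ enters the in-tight set $X$, we have $d^-_D(X)<k$.

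Call $g\in G$ {\bf exceptional} if $v_g$ lies in no in-tight subset of $\ov X$. We show that at most $k^2$ arcs are exceptional.

Let $g$ be exceptional. Since $F$ is minimum, $g$ enters at least one in-tight set. It also enters the out-tight set $\ov X$. By Lemma~\ref{lem:uncross}(b), every in-tight set $Y$ entered by $g$ therefore contains $\ov X$. So for each such $Y$, the set $\ov Y$ is an out-tight subset of $X$ containing $u_g$.

Suppose that none of these sets $\ov Y$ contains an out-neighbour of $u$. Then $uu_g$ is missing, and every such $Y$ contains both $u$ and $v$. Consider
\[
H_2=H-\{f,g\}+\{uu_g,\ u_gv\}.
\]
It arises from $H-g$ by replacing $f$ with a path, so no set has smaller in-degree in $H_2$ than in $H-g$. The nonempty proper sets of in-degree less than $k$ in $H-g$ are the sets $Y$ above. None of them is entered by $f$, and each is entered by $u_gv$. Thus $H_2$ is $k$-arc-strong. The two new pairs are different and not blocked, which contradicts Claim~\ref{clm:clean}(a).

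So the tail of every exceptional arc lies in an out-tight subset of $X$ that contains an out-neighbour $w$ of $u$. For fixed $w$, the union of these subsets is out-tight by Lemma~\ref{lem:uncross}(a). Every arc of $G$ with tail in this union leaves it, so there are at most $k$ such arcs. By Lemma~\ref{lem:count} there are at most $k-1$ choices of $w$. Hence at most $k^2$ arcs are exceptional.

Let $Y_1,\ldots,Y_t$ be the maximal in-tight subsets of $\ov X$. They are pairwise disjoint by Lemma~\ref{lem:uncross}(a), and every arc of $G$ that is not exceptional enters one of them. Therefore
\[
\sum_{i=1}^t\bigl(k-d^-_D(Y_i)\bigr)=\sum_{i=1}^t d^-_F(Y_i)\ge|G|-k^2\ge\gamma-19k^2.
\]
It follows that every augmentation of $D$ has at least $\gamma-19k^2$ arcs with head in $\ov X$. By Claim~\ref{clm:gap}, a minimum simple augmentation has at most $23k^2$ arcs with head in $X$. Reversing all arcs and interchanging $X$ with $\ov X$ shows that it has at most $23k^2$ arcs with tail in $\ov X$. All its remaining arcs leave $X$, and $46k^2\le K$.
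\end{proof}

We can now state the algorithm. For every set $F_0$ of at most $K(K+1)$ missing pairs of $D$, compute one stable augmentation of the digraph $D+F_0$. If it is simple, call $F_0$ {\bf successful} and record its union with $F_0$. Output a smallest recorded set. Every recorded set is a simple augmentation of $D$, and the running time is $n^{O(k^4)}$.

\begin{claim}\label{clm:success}
Every minimum simple augmentation $F^*$ of $D$ has a successful subset.
\end{claim}

\begin{proof}
Suppose not. We construct sets $\varnothing=E_0\subseteq E_1\subseteq\cdots\subseteq E_{K+1}\subseteq F^*$ with $|E_j|\le jK$. Given $E_{j-1}$, put $D_j=D+E_{j-1}$. Then $F^*\setminus E_{j-1}$ is a minimum simple augmentation of $D_j$. Since $E_{j-1}$ is not successful, Claim~\ref{clm:narrow} applies to $D_j$. It gives a set $X_j$ with $d^-_{D_j}(X_j)\le k-1$ such that at most $K$ arcs of $F^*\setminus E_{j-1}$ do not leave $X_j$. Add these arcs to $E_{j-1}$ to obtain $E_j$.

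The set $E_{K+1}$ is not successful either, so $E_{K+1}\ne F^*$. An arc of $F^*\setminus E_{K+1}$ leaves all of $X_1,\ldots,X_{K+1}$. Hence these sets have a common vertex and do not cover $V$.

Let $H^*=D+F^*$ and $Z_j=X_1\cap\cdots\cap X_j$. Fix $j$ with $2\le j\le K+1$. Every arc of $F^*\setminus E_{j-1}$ leaves $Z_{j-1}$, so it enters no subset and no superset of $Z_{j-1}$. Thus each of $Z_j$, $Z_{j-1}$ and $Z_{j-1}\cup X_j$ has the same in-degree in $D_j$ as in $H^*$. The identity \eqref{eq:submod}, applied to $Z_{j-1}$ and $X_j$ in $D_j$, now gives
\[
d^-_{H^*}(Z_j)\le d^-_{H^*}(Z_{j-1})+(k-1)-d^-_{H^*}(Z_{j-1}\cup X_j)\le d^-_{H^*}(Z_{j-1})-1.
\]
Since $d^-_{H^*}(Z_1)\le k-1+K$, we obtain $d^-_{H^*}(Z_{K+1})\le k-1$. This is impossible, because $H^*$ is $k$-arc-strong.
\end{proof}

If $F_0\subseteq F^*$ is successful, then the set recorded for it has size
\[
|F_0|+\gamma_k(D+F_0)\le|F_0|+|F^*\setminus F_0|=\sigma.
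\]
So the output is a minimum simple augmentation. Together with Claim~\ref{clm:gap}, this proves Theorem~\ref{thm:main}.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:hard}}

Lemma~\ref{lem:count} limits the number of forbidden partners of a vertex in terms of $k$. When $k$ is large, this leaves room to forbid any prescribed set of pairs. We use that room to encode 3-SAT.

\begin{proof}
The problem is in NP, since $\gamma_k(D)$ can be computed in polynomial time. Let $\varphi$ be a formula with $m\ge1$ clauses, each consisting of three occurrences of literals. Put $N=6m$ and $k=6N$.

We first construct a bipartite graph $B$. For a variable with $r\ge1$ occurrences, take a cycle $z_1z_2\cdots z_{4r}z_1$. Its perfect matching containing $z_1z_2$ stands for the value false, and its other perfect matching stands for true. To the $i$th occurrence assign the edge $z_{4i-3}z_{4i-2}$ if the literal is positive, and the edge $z_{4i-2}z_{4i-1}$ if it is negative. Let $B$ be the disjoint union of these cycles, and let $P,Q$ be its colour classes. Then $|P|=|Q|=N$.

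For $1\le j\le m$, let $S_j$ consist of the six ends of the edges assigned to clause $j$. These three edges are the only edges of $B[S_j]$. Let $S_0$ consist of the remaining vertices. An assigned edge is used exactly when its literal is false. Hence $\varphi$ is satisfiable if and only if $B$ has a perfect matching which, directed from $P$ to $Q$, has an arc entering each of $S_1,\ldots,S_m$.

The digraph $D$ consists of the vertices of $B$, disjoint complete digraphs $C_0,\ldots,C_m$ on $k+1$ vertices each, and the following arcs.
\begin{itemize}
\item The arc $pq$ for all $p\in P$ and $q\in Q$ that are not adjacent in $B$.
\item For $0\le j\le m$ and $p\in P\cap S_j$: $k$ arcs from $C_j$ to $p$, and $k-N+1$ arcs from $p$ to $C_j$.
\item For $0\le j\le m$ and $q\in Q\cap S_j$: $k$ arcs from $q$ to $C_j$, and $k-N+1$ arcs from $C_j$ to $q$.
\item For $1\le j\le m$: $k$ arcs from $C_j$ to $C_0$, and $k-1-3(N-4)$ arcs from $C_0$ to $C_j$.
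\end{itemize}
These can be chosen without parallel arcs, in polynomial time. Put $X_j=C_j\cup S_j$ for $1\le j\le m$. Each of the three vertices of $Q\cap S_j$ has exactly $N-4$ in-neighbours in $P\setminus S_j$. Therefore
\begin{equation}\label{eq:deficient}
d^+_D(p)=d^-_D(q)=d^-_D(X_j)=k-1\qquad(p\in P,\ q\in Q,\ 1\le j\le m).
\end{equation}

By \eqref{eq:deficient}, an augmentation with at most $N$ arcs is a perfect matching from $P$ to $Q$ with an arc entering each $X_j$. Conversely, we show that every such matching $M$ is an augmentation. Suppose that a nonempty proper set $Y$ has in-degree less than $k$ in $D+M$. Each $C_j$ is $k$-arc-strong, so $Y$ splits none of them.

Consider the tree whose nodes are $C_0,\ldots,C_m$ and the vertices of $B$, in which $C_0$ is joined to $C_1,\ldots,C_m$ and each $C_j$ is joined to the vertices of $S_j$. Along each edge of this tree, $D$ has at least $k/2$ arcs in each direction. So $Y$ separates the ends of exactly one tree edge. Thus $Y$ or $\ov Y$ is a single vertex of $B$ or one of the sets $X_j$. Each of these has in-degree and out-degree at least $k$ in $D+M$, a contradiction.

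The four sets $P\cap S_0$, $P\setminus S_0$, $Q\cap S_0$ and $Q\setminus S_0$ have $3m$ elements each. Matching $P\cap S_0$ to $Q\setminus S_0$, and $P\setminus S_0$ to $Q\cap S_0$, shows that $\gamma_k(D)=N$. Finally, a matching from $P$ to $Q$ creates no parallel arcs exactly when it uses only edges of $B$. Hence $\sigma_k(D)=\gamma_k(D)$ if and only if $\varphi$ is satisfiable.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:hard} answer Problem~\ref{prob}. Making a digraph $k$-arc-strong with the fewest new arcs and without parallel arcs is polynomial for each fixed $k$, and NP-hard in general. This is the same division as for undirected graphs, although Remark~\ref{rem:large} shows that the structure behind it is different. One difference in the running times remains. The undirected algorithm of \cite{BJJ} takes time $O(n^4)$ for every fixed $k$, whereas our exponent grows with $k$ because we enumerate the sets $F_0$.

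\begin{question}
Can a minimum simple augmentation of a digraph on $n$ vertices be found in time $c(k)\,n^{O(1)}$ for some function $c$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BJG}
J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, Springer, London, 2001; second edition, 2009.

\bibitem{BJJ}
J.~Bang-Jensen and T.~Jord\'an, Edge-connectivity augmentation preserving simplicity, \emph{SIAM J. Discrete Math.} 11 (1998), 603--623.

\bibitem{BF}
K.~B\'erczi and A.~Frank, Supermodularity in unweighted graph optimization III: Highly connected digraphs, \emph{Math. Oper. Res.} 43 (2018), 763--780.

\bibitem{ET}
K.~P. Eswaran and R.~E. Tarjan, Augmentation problems, \emph{SIAM J. Comput.} 5 (1976), 653--665.

\bibitem{Frank}
A.~Frank, Augmenting graphs to meet edge-connectivity requirements, \emph{SIAM J. Discrete Math.} 5 (1992), 25--53.

\bibitem{Jordan}
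T.~Jord\'an, Two NP-complete augmentation problems, preprint, Department of Mathematics and Computer Science, Odense University, 1997.

\bibitem{Mader}
W.~Mader, Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen, \emph{European J. Combin.} 3 (1982), 63--67.

\bibitem{ZBZY}
T.~Zhou, J.~Bang-Jensen, J.~Zhou and J.~Yan, $k$-arc-strong orientations of semicomplete digraphs, arXiv:2607.17116, 2026.

\end{thebibliography}

\end{document}
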